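\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{{\cal F}}
\newcommand{\U}{{\cal U}}
\newcommand{\N}{{\cal N}}
\newcommand{\LL}{{\cal L}}
\newcommand{\piu}{\pi_{\mathrm u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\qed}{\nolinebreak\mbox{\hspace{5pt}\rule[-0.85pt]{3.9pt}{8.1pt}}}
\newcommand{\epf}{\qed\medskip}

\begin{document}

\title{The set of uniform Tur\'an densities\\ in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{uniform Tur\'an density} of a family of $r$-graphs is the
version of the Tur\'an density in which the edges of the host are required to be evenly
distributed. We show that, for every $r\ge3$, the possible values of this parameter are
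precisely the Lagrangians of finite palettes and all reals in $[4/r^r,1]$. Li and Liu
[E-print \texttt{arXiv:2610.07049}, 2026] had proved this for large~$r$. In the classical case
$r=3$, it follows that every real in $[4/27,1]$ is a uniform Tur\'an density. The constant
$4/27$ is best possible.
\end{abstract}

\section{Introduction}

Let $\F$ be a finite or infinite family of \emph{$r$-graphs} ($r$-uniform hypergraphs). Its
\emph{Tur\'an density} is the limit, as $n\to\infty$, of the largest edge density of an
$n$-vertex $r$-graph that contains no member of~$\F$. An old problem asks which numbers arise in
this way, and in particular where the \emph{gaps} are, that is, the open subintervals of $[0,1]$
containing none of them. Erd\H os~\cite{E} found the gap $(0,r!/r^r)$, and Pikhurko~\cite{P}
showed that it is the unique longest one for $r\ge3$. Frankl and R\"odl~\cite{FR} proved that the
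Tur\'an densities are not well-ordered for $r\ge3$, and Baber and Talbot~\cite{BT} found two more
gaps for $r=3$. Recently, Liu and Pikhurko~\cite{LP} showed that the Tur\'an densities contain an
interval ending at~$1$. By a theorem of Li, Liu and Mubayi (see \cite[Section~1]{LL}), they fill
$[r!/r^r,1]$ when $r$ is large.

We study the same problem for uniformly dense hosts, a setting introduced by Erd\H os and
S\'os~\cite{ES}. For an $(r-2)$-graph $G$, let $K_r(G)$ be the collection of $r$-sets all of whose
$(r-2)$-subsets are edges of~$G$. An $r$-graph $H$ on $n$ vertices is \emph{$(d,\eta)$-dense} if
$$
 |H\cap K_r(G)|\ge d\,|K_r(G)|-\eta n^r\quad\mbox{for every $(r-2)$-graph $G$ on $V(H)$.}
$$
For $r=3$ this says that every vertex subset spans density at least $d$, up to an error of
$\eta n^3$ edges. The \emph{uniform Tur\'an density} $\piu(\F)$ is the supremum of all
$d\in[0,1]$ such that, for every $\eta>0$, there are arbitrarily large $\F$-free $(d,\eta)$-dense
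$r$-graphs. Let $\U_r$ be the set of all values of $\piu(\F)$. Here $\F$ may be empty, and each of
its members is assumed to have an edge.

An \emph{$r$-palette} on a finite non-empty set $C$ of \emph{colours} is a set $P\subseteq C^r$. A
\emph{weighting} is a probability vector $x=(x_c)_{c\in C}$. The \emph{Lagrangian} of $P$ is
$$
 \Lambda_P:=\max_x\lambda_P(x),\qquad\mbox{where}\quad
 \lambda_P(x):=\sum_{(c_1,\dots,c_r)\in P}x_{c_1}\cdots x_{c_r},
$$
and the maximum is over all weightings. Let $\LL_r$ be the countable set of Lagrangians of
$r$-palettes.

Reiher, R\"odl and Schacht~\cite{RRS} proved that $\U_3$ has the gap $(0,1/27)$.
Lamaison~\cite{La} (for a single $3$-graph) and Lin, Sun, Wang and Zhou~\cite{LSWZ} (in general)
showed that every uniform Tur\'an density is a supremum of palette Lagrangians. Conversely, every
element of $\LL_r$ is the uniform Tur\'an density of a finite family. This is due to King, Piga,
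Sales and Sch\"ulke~\cite{KPSS} for $r=3$ and to Li and Liu~\cite{LL} for all~$r$. Li and Liu also
proved \cite[Theorem~1.2]{LL} that
\begin{equation}\label{eq:low}
 \U_r\cap[0,4/r^r]=\LL_r\cap[0,4/r^r],\quad\mbox{for every $r\ge3$,}
\end{equation}
and that $\U_r$ is not closed. Thus, in contrast to the ordinary setting, a dense set of
Lagrangians does not by itself give an interval of densities.

Above the threshold $4/r^r$, Li, Liu and Pikhurko~\cite{LLP} showed that
$[1-\delta,1]\subseteq\U_3$ for some $\delta>0$. Li and Liu~\cite{LL} showed that $\U_r$ contains
a short interval starting at $4/r^r$ when $r\ge12$, and the whole of $[4/r^r,1]$ when $r$ is
sufficiently large. They remark that the latter can be obtained for $r\ge30$. Here we settle all
uniformities, including the original case $r=3$.

\begin{theorem}\label{th:main}
For every $r\ge3$, we have $\U_r=\LL_r\cup[4/r^r,1]$. In particular, every real in $[4/27,1]$ is
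the uniform Tur\'an density of a family of $3$-graphs.
\end{theorem}

By \eqref{eq:low}, only countably many densities lie below $4/r^r$, so the interval cannot be
extended. Our proof obtains each of its points as a limit of elements of $\LL_r$, which gives the
following consequence.

\begin{corollary}\label{cr:fin}
For every $r\ge3$, the uniform Tur\'an densities of finite families of $r$-graphs are dense in
$[4/r^r,1]$.\qed
\end{corollary}

Theorem~\ref{th:main} does not say where the elements of $\LL_r$ below $4/r^r$ lie. That question
contains the ordinary gap problem: a palette with Lagrangian less than $2/r^r$ is just an
$r$-graph with one ordering chosen for each edge. In particular, $\U_3$ has a gap starting at
$1/27$ if and only if the ordinary Tur\'an densities of $3$-graphs have a gap starting at $2/9$.
We do not resolve this well-known question of Erd\H os.

The proof approaches a target value from above, by repeatedly splitting colours and deleting
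triples. A triple $(a,a,b)$ can be made to lose exactly a $1/N$ fraction of its weight, for any
positive integer~$N$. Choosing $N$ greedily, as in the Fibonacci--Sylvester algorithm for Egyptian
fractions, squares the relative error but uses up the triple. A second operation turns a directed
cycle of such triples into many new ones, and so renews the supply.

Section~\ref{prelim} collects the facts about palettes that we need. The two operations are
analysed in Section~\ref{rings}, and Theorem~\ref{th:main} is proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

We write $[n]:=\{1,\dots,n\}$ and $x(A):=\sum_{c\in A}x_c$. A \emph{homomorphism} from an
$r$-palette $P$ to an $r$-palette $Q$ is a map between their colour sets that sends tuples of $P$
to tuples of~$Q$. If one exists, we write $P\to Q$. In this case $\Lambda_P\le\Lambda_Q$, as one
sees by pushing a weighting forward. The palette $\mathrm{rev}(Q)$ is obtained by reversing all
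tuples of~$Q$, and it has the same Lagrangian as~$Q$.

An $r$-graph is \emph{$P$-colourable} if one can order its vertices and give each $(r-1)$-set $T$
of vertices a colour $\chi(T)$ so that every edge $e=\{v_1<\dots<v_r\}$ satisfies
$$
 \big(\chi(e\setminus\{v_1\}),\dots,\chi(e\setminus\{v_r\})\big)\in P.
$$
We use the following theorem of Lin, Sun, Wang and Zhou \cite[Theorems~1.4 and~1.6]{LSWZ}, in the
weighted form stated in \cite[Section~2]{LL}. For $r=3$, see also \cite{La,KPSS,KKLT}.

\begin{theorem}\label{th:pal} Let $r\ge3$.
\begin{enumerate}
\item For every family $\F$ of $r$-graphs, $\piu(\F)$ is the supremum of $\Lambda_P$ over all
$r$-palettes $P$ such that no member of $\F$ is $P$-colourable.
\item Every $P$-colourable $r$-graph is $Q$-colourable if and only if $P\to Q$ or
$P\to\mathrm{rev}(Q)$.
\end{enumerate}
\end{theorem}

Let $\N_r$ be the set of reals $\alpha$ for which there are $r$-palettes $P_1,P_2,\dots$ with
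$P_{i+1}\to P_i$ for all $i$ and $\lim_i\Lambda_{P_i}=\alpha$. Constant sequences show that
$\LL_r\subseteq\N_r$. The next lemma is the realisation principle of Li, Liu and
Pikhurko~\cite{LLP}, which was also used in~\cite{LL}. We include a short proof.

\begin{lemma}\label{lm:real}
For every $r\ge3$, we have $\N_r\subseteq\U_r$.
\end{lemma}

\bpf Let $P_1,P_2,\dots$ witness that $\alpha\in\N_r$, and note that $\Lambda_{P_i}\ge\alpha$ for
all~$i$. Let $\F$ consist of the $r$-graphs that fail to be $P_i$-colourable for some~$i$. If no
member of $\F$ is $Q$-colourable, then Theorem~\ref{th:pal} gives $\Lambda_Q\le\Lambda_{P_i}$ for
all~$i$. Hence $\piu(\F)\le\alpha$.

For the other direction, fix an integer $s>r^2$. Sample colours $c_1,\dots,c_s$ of $P_i$
independently from an optimal weighting, and put
$$
 Q_i:=\{(j_1,\dots,j_r)\in[s]^r:(c_{j_1},\dots,c_{j_r})\in P_i\}.
$$
Then $Q_i\to P_i$, and the expectation of $|Q_i|$ is at least $s(s-1)\cdots(s-r+1)\alpha$. Fix an
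outcome with $\Lambda_{Q_i}\ge|Q_i|/s^r\ge(1-r^2/s)\alpha$. Some palette $Q$ on $[s]$ equals $Q_i$
for infinitely many $i$, and then $Q\to P_i$ for all~$i$. No member of $\F$ is $Q$-colourable, so
$\piu(\F)\ge(1-r^2/s)\alpha$. Now let $s\to\infty$.\epf

For a palette $P$ on $C$, the \emph{blow-up} $P[n]$ is the palette on $C\times[n]$ consisting of
all tuples that project to tuples of~$P$. The \emph{projection} of a weighting $y$ of
$C\times[n]$ is the weighting $x_c:=\sum_i y_{(c,i)}$ of~$C$; it satisfies
$\lambda_{P[n]}(y)=\lambda_P(x)$. The \emph{uniform lift} of $x$ gives weight $x_c/n$ to each
$(c,i)$.

Call a $3$-palette \emph{symmetric} if it is invariant under swapping the first two entries of its
triples. The following lemma is a variant of the standard device of keeping only some orderings of
each edge of a hypergraph (see e.g.\ \cite[Section~2]{LL}).

\begin{lemma}\label{lm:half}
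If $P$ is a symmetric $3$-palette, then $\Lambda_P/2$ lies in the closure of $\LL_3$.
\end{lemma}

\bpf Order $C\times[n]$ linearly. Let $Q$ consist of the triples of $P[n]$ whose first entry is
strictly smaller than the second. By symmetry,
$$
 \lambda_{P[n]}(y)-\sum_v y_v^2\le2\lambda_Q(y)\le\lambda_{P[n]}(y)
$$
for every weighting~$y$. Using the uniform lift of an optimal weighting of $P$, we get
$\Lambda_P-1/n\le2\Lambda_Q\le\Lambda_P$.\epf

Finally, we need the well-known inequality
\begin{equation}\label{eq:cyc}
 a^2b+b^2c+c^2a+abc\le\frac4{27}(a+b+c)^3,\quad\mbox{for $a,b,c\ge0$,}
\end{equation}
which holds with equality when $a=b=c$. To prove it, assume by cyclic symmetry that $b$ lies
between $a$ and~$c$. Then $c(b-a)(b-c)\le0$, so the left-hand side is at most $b(a+c)^2$. The
AM--GM inequality finishes the proof.

\section{Rings of blocks}\label{rings}

In this section, all palettes are $3$-palettes and a real $\alpha\in(0,1)$ is fixed.

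A \emph{block} of a palette $P$ is a non-empty subset of $P$ of the form $S=A\times A\times B$.
Its \emph{weight} under a weighting $x$ is $w_S(x):=x(A)^2x(B)$. For $m>0$, the block is
\emph{$m$-heavy} if $w_S(x)\ge m$ for every weighting $x$ with $\lambda_P(x)\ge\alpha$.

A \emph{ring} is a sequence $A_1,\dots,A_\ell$ of $\ell\ge2$ pairwise disjoint sets of colours such
that $A_j\times A_j\times A_{j+1}$ is a block for each $j$, with indices taken modulo~$\ell$. We
write $w_j(x)$ for the weights of these blocks and put $W(x):=\sum_jw_j(x)$. The blocks are
disjoint, so $W(x)\le1$. A ring is \emph{$m$-heavy} if all its blocks are.

We define two operations. Each deletes some triples from a blow-up of $P$, so the resulting palette
has a homomorphism to~$P$. Each preserves the property of being symmetric.

\medskip\noindent\textbf{Thinning.} Let $S=A\times A\times B$ be a block and let $N\ge1$. Delete
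from $P[N]$ all triples $((c,i),(c',i'),(c'',i''))$ with $(c,c',c'')\in S$ and $i=i'$, and call the
result~$Q$. If a weighting $y$ has projection $x$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:thin}
 \lambda_Q(y)=\lambda_P(x)-x(B)\sum_{i=1}^Ny(A\times\{i\})^2\le\lambda_P(x)-\frac{w_S(x)}N,
\end{equation}
with equality for the uniform lift. The preimage of a block disjoint from $S$ is a block of $Q$
with the same weight, and it is $m$-heavy if the original block is. We identify the two. Thus
several disjoint blocks can be thinned in turn, and a ring whose blocks are disjoint from them
survives.

\medskip\noindent\textbf{Unrolling.} Let $A_1,\dots,A_\ell$ be a ring and let $n$ be even. Let
$\sigma_1,\dots,\sigma_{\ell-1}$ be the identity permutation of $[n]$, and let $\sigma_\ell$ swap
$2h-1$ and $2h$ for each $h\in[n/2]$. The \emph{$n$-unrolling} $P'$ is obtained from $P[n]$ by
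deleting, for each $j$, all triples $((c,i),(c',i'),(c'',i''))$ with
$$
 (c,c',c'')\in A_j\times A_j\times A_{j+1},\qquad i=i',\qquad i''\ne\sigma_j(i).
$$
It contains $\ell n$ pairwise disjoint \emph{new blocks}
$$
 (A_j\times\{i\})\times(A_j\times\{i\})\times(A_{j+1}\times\{\sigma_j(i)\}),\qquad
 j\in[\ell],\ i\in[n].
$$
Those with $i\in\{1,2\}$ are the blocks of the ring
$A_1\times\{1\},\dots,A_\ell\times\{1\},A_1\times\{2\},\dots,A_\ell\times\{2\}$. Put
$$
 \tau_n:=\frac{n-1}{n^2}.
$$
The uniform lift $y$ of any weighting $x$ satisfies $\lambda_{P'}(y)=\lambda_P(x)-\tau_nW(x)$. The
next lemma shows that, because of the twist $\sigma_\ell$, no other lift does better in the range
that matters.

\begin{lemma}\label{lm:unroll}
Let $P$ have an $m$-heavy ring, let $n\ge16/m$ be even, and put $m':=m/(8n^3)$. Suppose that
$$
 g:=\max_x\big(\lambda_P(x)-\tau_nW(x)\big)\quad\mbox{satisfies}\quad\alpha<g\le\alpha+(m')^2.
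$$
Then the $n$-unrolling $P'$ has Lagrangian $g$, and all its new blocks are $m'$-heavy.
\end{lemma}

\bpf Uniform lifts give $\Lambda_{P'}\ge g$. Let $y$ be a weighting with $\lambda_{P'}(y)\ge\alpha$
and let $x$ be its projection. Then $\lambda_P(x)\ge\alpha$, so $w_j:=w_j(x)\ge m$ for all~$j$.
Define probability vectors $\mu_j$ on $[n]$ by $\mu_j(i):=y(A_j\times\{i\})/x(A_j)$. We have
$$
 \lambda_{P'}(y)=\lambda_P(x)-\sum_{j=1}^\ell w_jd_j,\qquad\mbox{where}\quad
 d_j:=\sum_{i=1}^n\mu_j(i)^2\big(1-\mu_{j+1}(\sigma_j(i))\big)\ge0.
$$
Put $\Delta:=\sum_jw_j(d_j-\tau_n)$. Then $\alpha\le\lambda_{P'}(y)\le g-\Delta$, and therefore
\begin{equation}\label{eq:Delta}
 \Delta\le(m')^2<\frac m{16n^2}.
\end{equation}

Suppose that some $\mu_j(i)$ exceeds $1/2$. Apply the map $(j,i)\mapsto(j+1,\sigma_j(i))$
repeatedly. After $\ell$ steps we reach a pair $(j,i^*)$ with $i^*\ne i$, and $\mu_j(i^*)<1/2$. So
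there is a pair $(k,h)$ with $\mu_k(h)>1/2$ and $\mu_{k+1}(\sigma_k(h))\le1/2$. Then $d_k\ge1/8$,
so $\Delta\ge m/8-1/n\ge m/16$, contradicting~\eqref{eq:Delta}.

Hence all $\mu_j(i)$ are at most $1/2$. Write $\mu_j(i)=1/n+\delta_j(i)$. Expanding $d_j$ and using
$\sum_i\delta_j(i)=0$, we obtain
\begin{align*}
 d_j-\tau_n&=\sum_{i=1}^n\delta_j(i)^2\big(1-\mu_{j+1}(\sigma_j(i))\big)
 -\frac2n\sum_{i=1}^n\delta_j(i)\,\delta_{j+1}(\sigma_j(i))\\
 &\ge\frac{\|\delta_j\|^2}2-\frac{\|\delta_j\|^2+\|\delta_{j+1}\|^2}n,
\end{align*}
where $\|\cdot\|$ is the Euclidean norm. Since $w_{j-1}+w_j\le1$, it follows that
$$
 \Delta\ge\sum_{j=1}^\ell\Big(\frac{w_j}2-\frac{w_{j-1}+w_j}n\Big)\|\delta_j\|^2
 \ge\frac m4\sum_{j=1}^\ell\|\delta_j\|^2.
$$
In particular $\Delta\ge0$, so $\lambda_{P'}(y)\le g$. This proves that $\Lambda_{P'}=g$. Also,
\eqref{eq:Delta} gives $\|\delta_j\|<1/(2n)$, so $\mu_j(i)>1/(2n)$ for all $i$ and~$j$. Thus each
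new block has weight $w_j\,\mu_j(i)^2\mu_{j+1}(\sigma_j(i))\ge m'$.\epf

For $0<m\le1/40$, an \emph{$(\alpha,m)$-system} is a palette $P$ with a ring and four further
\emph{spare} blocks such that all these blocks are pairwise disjoint and $m$-heavy, and
$$
 \alpha<\Lambda_P\le\alpha+m^2.
$$
Note that the palette $P'$ of Lemma~\ref{lm:unroll} is an $(\alpha,m')$-system. Its ring is formed
by the new blocks with $i\in\{1,2\}$, and any four other new blocks can serve as spare ones.

\begin{lemma}\label{lm:iter}
If an $(\alpha,m)$-system $P$ exists, then $\alpha\in\N_3$. If $P$ is symmetric, then $\alpha$ is a
limit of Lagrangians of symmetric palettes.
\end{lemma}

\bpf It is enough to obtain from $P$, by thinning and unrolling, an $(\alpha,m')$-system with
$m'\le m/2$. Repeating this step gives the required sequence.

Let $S_1,\dots,S_4$ be the spare blocks, and let $e:=\Lambda_P-\alpha\in(0,m^2]$. Let $n$ be the
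least even integer that is at least $2/e$. Then $16/m\le n\le3/e$. Put $f_0:=\lambda_P-\tau_nW$.
Since $0\le\tau_nW\le e/2$, we have $\max f_0=\alpha+e_0$ with $0<e_0\le e$.

For $i=1,\dots,4$ in turn, we choose a positive integer $N_i$ so that the function
$f_i:=f_{i-1}-w_{S_i}/N_i$ has maximum $\alpha+e_i$, where
\begin{equation}\label{eq:square}
 0<e_i\le e_{i-1}^2/m.
\end{equation}
To do this, consider
$$
 \psi(t):=\max_x\big(f_{i-1}(x)-t\,w_{S_i}(x)\big),\qquad t\ge0.
$$
This function is continuous and convex, and $\psi(0)=\alpha+e_{i-1}$. If $\psi(t)\ge\alpha$, then a
maximising $x$ has $\lambda_P(x)\ge\alpha$ and hence $w_{S_i}(x)\ge m$, which forces
$t\le e_{i-1}/m$. So there is a least $t_0>0$ with $\psi(t_0)=\alpha$, and $t_0\le e_{i-1}/m$.
Take $N_i:=\lfloor1/t_0\rfloor+1$. Then $t_0/(1+t_0)\le1/N_i<t_0$. By the choice of $t_0$ and by
convexity,
$$
 0<\psi(1/N_i)-\alpha\le e_{i-1}\Big(1-\frac1{N_it_0}\Big)\le e_{i-1}t_0\le\frac{e_{i-1}^2}m.
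$$
This proves~\eqref{eq:square}.

Put $m':=m/(8n^3)$, so that $me^3/216\le m'\le m/2$. Using \eqref{eq:square} four times, then
$e\le m^2$, and then $m^3\le40^{-3}<216^{-2}$, we get
$$
 0<e_4\le\frac{e^{16}}{m^{15}}\le e^6m^5\le\frac{e^6m^2}{216^2}\le(m')^2.
$$
Let $Q$ be obtained from $P$ by thinning each $S_i$ with parameter~$N_i$. The ring survives in $Q$
and is $m$-heavy. By~\eqref{eq:thin}, the maximum of $\lambda_Q-\tau_nW$ equals
$\max f_4=\alpha+e_4$. By Lemma~\ref{lm:unroll}, the $n$-unrolling of $Q$ is an
$(\alpha,m')$-system.\epf

\section{Proof of Theorem~\ref{th:main}}\label{proof}

We know that $\LL_r\subseteq\U_r$. In view of \eqref{eq:low} and Lemma~\ref{lm:real}, it remains to
prove that
\begin{equation}\label{eq:aim}
 [4/r^r,1]\subseteq\N_r.
\end{equation}
This also implies Corollary~\ref{cr:fin}. Most of the work is for $r=3$. We first show that
Lagrangians are dense just below $4/27$. We then use them to build systems for the values just
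above $4/27$, and finally we stretch the resulting interval up to~$1$.

\begin{lemma}\label{lm:below}
The closure of $\LL_3$ contains $[\theta,\frac4{27}]$, where $\theta:=\frac4{27}-\frac1{4000}$.
\end{lemma}

\bpf Let $P$ be the symmetric palette on $[3]$ that consists of $(1,2,3)$, $(2,1,3)$ and the six
triples $(i,i,j)$ with $i\ne j$. Writing $x_i=1/3+\delta_i$, we have
$$
 \lambda_P(x)=\frac{1-x_1^3-x_2^3-x_3^3}3=\frac8{27}-\frac13\sum_{i=1}^3\delta_i^2(1+\delta_i).
$$
So $\Lambda_P=8/27$. Let $\frac8{27}-\frac1{2000}\le\alpha<\frac8{27}$ and suppose that
$\lambda_P(x)\ge\alpha$. Since $1+\delta_i\ge2/3$, we get $\sum_i\delta_i^2\le9/4000$. As
$\sum_i\delta_i=0$, each $\delta_i^2$ is at most two thirds of this sum, so $|\delta_i|<0.04$. Hence
$x_i^2x_j>0.293^3>1/40$ for all $i,j$.

Thus $P$ is a symmetric $(\alpha,1/40)$-system. Its ring is $\{1\},\{2\}$, and its spare blocks are
the four remaining triples $(i,i,j)$. By Lemmas~\ref{lm:iter} and~\ref{lm:half}, the number
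$\alpha/2$ lies in the closure of~$\LL_3$.\epf

\begin{lemma}\label{lm:above}
We have $[\frac4{27},\frac4{27}+\frac1{16000}]\subseteq\N_3$.
\end{lemma}

\bpf The palette $\{(1,1,2)\}$ has Lagrangian $4/27$. So fix $\alpha$ with
$\frac4{27}<\alpha\le\frac4{27}+\frac1{16000}$.

Given a $3$-palette $G$ on $C$, define a palette $P_G$ on the set $V:=C\times[10]$ together with
three new colours $z_1,z_2,z_3$, indexed modulo~$3$. It consists of
\begin{itemize}
\item the triples of $G[10]$;
\item the triples $((c,i),(c',i'),z_h)$ with $c,c'\in C$, $i<i'$ and $h\in[3]$;
\item the triples $(z_h,z_{h+1},v)$ with $h\in[3]$ and $v\in V$;
\item the triple $(z_1,z_2,z_3)$ and the triples $(z_h,z_h,z_{h+1})$ with $h\in[3]$.
\end{itemize}
The sets $\{z_1\},\{z_2\},\{z_3\}$ form a ring. Put $\beta:=\Lambda_G$. Consider the weightings that
give weight $s$ to $V$ and weight $a_h$ to $z_h$, and let $u:=a_1+a_2+a_3=1-s$. The largest value of
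$\lambda_{P_G}$ on these weightings is
$$
 p_\beta(s,a):=\beta s^3+\frac9{20}s^2u+s\,(a_1a_2+a_2a_3+a_3a_1)+W(a)+a_1a_2a_3,
$$
where $W(a)=a_1^2a_2+a_2^2a_3+a_3^2a_1$. Indeed, the first two terms are upper bounds for the
contributions of the first two kinds of triples. Both are attained by a multiple of the uniform
lift of an optimal weighting of~$G$.

Now treat $\beta$ as a real parameter, and let $M(\beta)$ be the maximum of $p_\beta$ over
non-negative $(s,a)$ with $s+u=1$. By~\eqref{eq:cyc} and the inequality
$a_1a_2+a_2a_3+a_3a_1\le u^2/3$,
\begin{align}
 p_\beta(s,a)&\le\beta s^3+\frac9{20}s^2u+\frac13su^2+\frac4{27}u^3\nonumber\\
 &=\frac4{27}+s\left(-\Big(\frac4{27}-\beta\Big)s^2+\frac{su}{180}-\frac{u^2}9\right).
 \label{eq:p}
\end{align}
Equality holds if $a_1=a_2=a_3$, and for $s>0$ it holds only then. For $\beta=\theta$, the quadratic
form in \eqref{eq:p} is negative definite, so $M(\theta)=4/27$. For $\beta=4/27$, the choice
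$u=1/40$ gives
$$
 M\Big(\frac4{27}\Big)\ge\frac4{27}+\frac{39}{40}\cdot\frac{19}{288000}
 >\frac4{27}+\frac1{16000}\ge\alpha.
$$
By continuity, there is $\beta_0\in(\theta,4/27)$ with $M(\beta_0)=\alpha$.

Since $\alpha$ exceeds both $\beta_0$ and $4/27$, every maximiser of $p_{\beta_0}$ has $0<s<1$, and
therefore $a_1=a_2=a_3>0$. By compactness, there is $m>0$ such that $p_{\beta_0}<\alpha$ on the
closed set where $\min_ha_h^2a_{h+1}\le m$. Choose $\beta_1\in(\beta_0,4/27)$ so close to $\beta_0$
that $p_{\beta_1}<\alpha$ on this set as well. Then the ring of $P_G$ is $m$-heavy whenever
$\Lambda_G\le\beta_1$. Also, $M(\beta_1)>\alpha$, because the maximisers of $p_{\beta_0}$ have
$s>0$.

Fix an even $n\ge16/m$ with $M(\beta_1)-1/n>\alpha$, and put $m':=m/(8n^3)$. The function
$$
 g(\beta):=\max_{s,a}\big(p_\beta(s,a)-\tau_nW(a)\big)
$$
is continuous and satisfies $g(\beta_0)\le\alpha<g(\beta_1)$. So the set of
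$\beta\in(\beta_0,\beta_1)$ with $\alpha<g(\beta)<\alpha+(m')^2$ is open and non-empty. By
Lemma~\ref{lm:below}, it contains $\Lambda_G$ for some palette~$G$. By Lemma~\ref{lm:unroll}, the
$n$-unrolling of $P_G$ is an $(\alpha,m')$-system. Lemma~\ref{lm:iter} now gives
$\alpha\in\N_3$.\epf

\begin{lemma}\label{lm:three}
We have $[\frac4{27},1]\subseteq\N_3$.
\end{lemma}

\bpf Let $K$ be a $2$-palette on $[k]$, let $q\in[3]$, and put $D:=q\Lambda_K/3$. For a $3$-palette
$G$ on $C$, let $G^+$ be obtained from $G[k]$ by adding one new colour $z$ and the following
triples. For all $c,c'\in C$ and $(i,i')\in K$, we insert $z$ into the pair $((c,i),(c',i'))$ so
that it occupies one of the first $q$ positions of the resulting triple.

The product of optimal weightings of $G$ and $K$ is optimal for both kinds of triples. Hence
$\Lambda_{G^+}=f_D(\Lambda_G)$, where
$$
 f_D(\beta):=\max_{0\le s\le1}\big(\beta s^3+3Ds^2(1-s)\big).
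$$
The function $f_D$ is continuous, and $G\to H$ implies $G^+\to H^+$. So $f_D$ maps $\N_3$ into
itself. For $0\le\beta\le D$, we have
$$
 f_D(\beta)=\frac{4D^3}{(3D-\beta)^2}.
$$
On this range $f_D$ is increasing, with $f_D(D)=D$ and $f_D(\beta)>\beta$ for $\beta<D$.

Put $b:=4/27$ and suppose that $b<D$. The iterates of $b$ under $f_D$ increase to~$D$. Thus the
interval $[b,f_D(b)]$ and its images under the iterates of $f_D$ cover $[b,D)$. We conclude that
\begin{equation}\label{eq:stretch}
 [b,f_D(b)]\subseteq\N_3\quad\Longrightarrow\quad[b,D)\subseteq\N_3.
\end{equation}

Let $K_k$ be the set of ordered pairs of distinct elements of $[k]$; its Lagrangian is $1-1/k$. We
apply \eqref{eq:stretch} with the following choices, from top to bottom.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
 K&q&D&\multicolumn{1}{c}{f_D(b)}\\ \hline
 \{(i,j):1\le i<j\le10\}&1&3/20&19683/132845<b+1/16000\\
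 K_2&1&1/6&54/361<3/20\\
 K_3&1&2/9&8/49<1/6\\
 \{(1,1)\}&1&1/3&108/529<2/9\\
 K_2&3&1/2&1458/5329<1/3\\
 \{(1,1)\}&3&1&2916/5929<1/2
\end{array}
$$
For the first row, the hypothesis of \eqref{eq:stretch} holds by Lemma~\ref{lm:above}. For each
later row, it follows from the conclusion for the preceding one. Thus $[b,1)\subseteq\N_3$. Finally,
$1$ is the Lagrangian of $\{(1,1,1)\}$.\epf

We now prove \eqref{eq:aim} by induction on $r$, the case $r=3$ being Lemma~\ref{lm:three}. Let
$r\ge4$ and let $G$ be an $(r-1)$-palette on~$C$. Put $c_r:=(r-1)^{r-1}/r^r$.

For $q\in\{1,2\}$, take a new colour and insert it into each tuple of $G$ in each of the first $q$
positions. (For $q=1$, this is essentially the lift used in~\cite{LL}.) The resulting $r$-palette
has Lagrangian
$$
 \max_{0\le s\le1}q\,\Lambda_G\,s^{r-1}(1-s)=q\,c_r\Lambda_G.
$$
Also, the $r$-palette $G\times C$ has Lagrangian $\Lambda_G$. All three constructions preserve
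homomorphisms. So, by the induction hypothesis, $\N_r$ contains the intervals
$$
 \Big[\frac4{r^r},\,c_r\Big],\qquad\Big[\frac8{r^r},\,2c_r\Big],\qquad
 \Big[\frac4{(r-1)^{r-1}},\,1\Big].
$$
The first two overlap because $(r-1)^{r-1}\ge8$. The last two overlap because, for $r\ge4$,
$$
 (r-1)^{2r-2}\ge(2r)^{r-1}\ge2r^r.
$$
This proves \eqref{eq:aim}, and with it Theorem~\ref{th:main} and Corollary~\ref{cr:fin}.

\end{document}
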